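\documentclass[12pt, a4paper]{scrartcl}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\ex}{ex}
\numberwithin{equation}{section}

\begin{document}
\title{Making $K_{r+1}$-Free Graphs $k$-partite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fox, Himwich and Mani showed that deleting $O_r(n^2/k^{r/(r-1)})$ edges makes any $K_{r+1}$-free graph on $n$ vertices $k$-partite, and conjectured that this is the right order of magnitude. We prove their conjecture up to a single factor $\log k$, for every $r$. We also show that the upper bound holds with an absolute constant and with classes of equal size. Finally, for every $k$, each large triangle-free graph splits into $k$ equal classes with at most $(1+o(1))n^2/(k(k+1)^2)$ edges in each, and this is best possible.
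\end{abstract}

\section{Introduction}
For a graph $G$, let $D_k(G)$ be the least number of edges whose deletion leaves a $k$-partite graph. A conjecture of Erd\H{o}s, see \cite{EFPS}, says that $D_2(G)\leq n^2/25$ for every triangle-free graph $G$ on $n$ vertices. Balogh, Clemen and Lidick\'y \cite{maxcuts} proved this with $n^2/23.5$ in place of $n^2/25$. The maximum of $D_2(G)$ was found for $K_4$-free graphs by Sudakov \cite{Sudakov}, and for $K_6$-free graphs by Hu, Lidick\'y, Martins, Norin and Volec \cite{Hu}.

For larger cliques and more classes, the dense case is well understood. F\"uredi \cite{Furedi} proved that a $K_{r+1}$-free graph with $\ex(n,K_{r+1})-t$ edges has $D_r(G)\leq t$. When $t/n^2$ is small, Balogh, Clemen, Lavrov, Lidick\'y and Pfender \cite{BCLLP} obtained the asymptotically sharp bound, and Kor\'andi, Roberts and Scott \cite{KRS} the exact one.

We consider the problem with no assumption on the number of edges and with an arbitrary number of classes. Let $h(n,k,K_{r+1})$ be the maximum of $D_k(G)$ over all $K_{r+1}$-free graphs on $n$ vertices.

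\begin{theorem}[Fox, Himwich and Mani \cite{FHM}]
\label{FHMthm}
For every $r\geq 2$,
\[
h(n,k,K_{r+1})=O_r\left(\frac{n^2}{k^{r/(r-1)}}\right).
\]
\end{theorem}

\begin{conjecture}[Fox, Himwich and Mani \cite{FHM}]
\label{FHMconj}
When $n$ is large in terms of $k$, Theorem~\ref{FHMthm} is tight up to a factor depending only on $r$.
\end{conjecture}

The conjecture holds for $r=2$ \cite{FHM}, and for $r=3$ it follows from the $K_4$-free graphs of Mattheus and Verstraete \cite{MV}. For general $r$, the pseudorandom graphs of Bishnoi, Ihringer and Pepe \cite{BIP} give a lower bound of order $n^2/k^{(r+1)/(r-1)}$. Our main result comes within one logarithm of the conjecture for all cliques. Logarithms are to base $2$.

\begin{theorem}
\label{main}
There is an absolute constant $c>0$ such that for all $r,k\geq 2$ and all $n\geq n_0(r,k)$,
\[
h(n,k,K_{r+1})\geq \frac{c}{r^3\log k}\cdot \frac{n^2}{k^{r/(r-1)}}.
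\]
\end{theorem}

We deduce it from a statement on local densities, in the sense of Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}.

\begin{theorem}
\label{local}
Let $r\geq 2$ and let $q$ be a prime power. There are arbitrarily large $K_{r+1}$-free graphs $G$ in which every vertex set $U$ with $|U|\geq 2^{16}r^2q^{1-r}|V(G)|$ satisfies
\[
e(U)\geq \frac{|U|^2}{2^{14}r^3\, q\log q}.
\]
\end{theorem}

By Lemma~\ref{sparse} below, this too is optimal up to a factor $O_r(\log q)$.

The graph in Theorem~\ref{local} is an ordered blow-up of a digraph introduced by Brada\v{c} \cite{Bradac}, who used it to determine off-diagonal Ramsey numbers up to polylogarithmic factors. The digraph and Lemma~\ref{free} are his. His count of independent sets can also be converted into a version of Theorem~\ref{main} with a higher power of $\log k$, so the exponent rests on his construction. Our contribution is a direct spectral proof of the density bound that loses only one logarithm. We have not been able to remove that logarithm, and so we do not settle Conjecture~\ref{FHMconj} for $r\geq 4$.

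In the other direction, the constant in Theorem~\ref{FHMthm} can be taken independent of $r$, even for \emph{balanced} partitions, in which all classes have the same size. Put $C_2=\frac12$ and $C_r=\frac{r-1}{2(r-2)}\leq 1$ for $r\geq 3$.

\begin{theorem}
\label{upper}
Let $r,k\geq 2$. If $k$ divides $n$, then every $K_{r+1}$-free graph on $n$ vertices has a balanced $k$-partition with at most $C_rn^2/k^{r/(r-1)}$ edges inside the classes. For every $n$, the same quantity is an upper bound on $h(n,k,K_{r+1})$.
\end{theorem}

For $k=r$, the case studied in \cite{BCLLP}, this gives the correct order of the second term.

\begin{corollary}
\label{diagonal}
If $r$ is large and $n\geq n_0(r)$, then
\[
h(n,r,K_{r+1})=\left(1-\Theta\left(\frac{\log r}{r}\right)\right)\frac{n^2}{2r}.
\]
\end{corollary}

For triangle-free graphs we obtain the sharp constant for every $k$, when the aim is to make each class of a balanced partition sparse.

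\begin{theorem}
\label{judicious}
Let $k\geq 2$ and let $n$ be a multiple of $k$. Every triangle-free graph on $n$ vertices has a balanced $k$-partition in which each class spans at most
\[
\frac{n^2}{k(k+1)^2}+O_k(n^{3/2})
\]
edges. The leading term is best possible.
\end{theorem}

Balogh, Clemen and Lidick\'y \cite{ten} proved the asymptotic bound $n^2/18$ for $k=2$ with flag algebras, and conjectured the value $n^2/48$ for $k=3$. Our proof needs no computer.

Section~\ref{seclower} contains the proofs of Theorems~\ref{local} and~\ref{main}. Section~\ref{secupper} treats balanced partitions, and Section~\ref{secsharp} gives the examples that complete Corollary~\ref{diagonal} and Theorem~\ref{judicious}.

\section{Proof of Theorem~\ref{main}}
\label{seclower}
Fix $r\geq 2$ and a prime power $q$. Let $X$ be the set of $1$-dimensional subspaces of $\mathbb{F}_q^{r+1}$, called \emph{points}, and let $Y$ be the set of $r$-dimensional subspaces, called \emph{hyperplanes}. We write $a\in b$ if the point $a$ lies in the hyperplane $b$, and then call $(a,b)$ a \emph{flag}. Let $\Phi$ be the set of flags.

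Each hyperplane contains $d=1+q+\dots+q^{r-1}$ points, each point lies in $d$ hyperplanes, and $|X|=|Y|=qd+1$. Put
\[
p=\frac{d}{|X|},\qquad \sigma=q^{(r-1)/2},\qquad m_0=\frac{\sigma^2}{p}.
\]
Since $q^{r-1}\leq d<2q^{r-1}$, we have
\begin{equation}
\label{parameters}
\frac{1}{2q}\leq p\leq \frac1q,\qquad d<q^r,\qquad |X|\leq 2m_0,\qquad m_0\leq 2q^r,\qquad |\Phi|\geq q^{2r-1}.
\end{equation}

For $T\in\mathbb{N}$, let $G_T$ be the graph on $\Phi\times[T]$ in which $(a,b,t)$ and $(a',b',t')$ with $t<t'$ are adjacent if and only if
\[
a\in b'\quad\text{and}\quad a'\notin b.
\]
Vertices with the same last coordinate are not adjacent.

\begin{lemma}[Brada\v{c} \cite{Bradac}]
\label{free}
The graph $G_T$ is $K_{r+1}$-free.
\end{lemma}
\begin{proof}
Suppose that the vertices $(a_i,b_i,t_i)$, with $t_1<\dots<t_s$, form a clique. For $2\leq j\leq s$, the hyperplane $b_{j-1}$ contains $a_1,\dots,a_{j-1}$ but not $a_j$. Hence $a_1,\dots,a_s$ are linearly independent. They all lie in $b_s$, which has dimension $r$, so $s\leq r$.
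\end{proof}

To count the edges in a set $U$, we will cut $[T]$ into intervals and record the part of $U$ in each interval as a weight function on the flags. Each such function gets a number, its scale, and two functions of similar scale turn out to be joined by many edges. The logarithm in Theorem~\ref{local} is the number of essentially different scales.

Let $A$ be the $X\times Y$ incidence matrix, let $J$ be the all-ones matrix, and put $B=A-pJ$. Two distinct points lie in $d-q^{r-1}$ common hyperplanes, so
\[
BB^{\mathsf T}=q^{r-1}I+(d-q^{r-1}-pd)J.
\]
The row and column sums of $B$ vanish. Therefore $B$ has operator norm $\sigma$.

A \emph{weighting} is a function $\varphi\colon\Phi\to[0,1]$, which we extend by zero to an $X\times Y$ matrix. Its \emph{mass} is $|\varphi|=\sum_{a,b}\varphi(a,b)$, and its marginals are $\varphi_X(a)=\sum_b\varphi(a,b)$ and $\varphi_Y(b)=\sum_a\varphi(a,b)$. For two weightings define
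\[
e(\varphi,\psi)=\sum_{(a,b),(a',b')\in\Phi}\varphi(a,b)\,\psi(a',b')\,A(a,b')\bigl(1-A(a',b)\bigr).
\]
This quantity is monotone in both arguments. We write $\|\cdot\|$ for the Euclidean norm of a vector and for the Frobenius norm of a matrix.

\begin{lemma}
\label{mixing}
For all weightings $\varphi$ and $\psi$,
\[
e(\varphi,\psi)\geq p(1-p)|\varphi||\psi|-\sigma\|\varphi_X\|\|\psi_Y\|-p\sigma\|\varphi_Y\|\|\psi_X\|-\sigma^2\sqrt{|\varphi||\psi|}.
\]
\end{lemma}
\begin{proof}
Expand
\[
A(a,b')\bigl(1-A(a',b)\bigr)=p(1-p)+(1-p)B(a,b')-pB(a',b)-B(a,b')B(a',b).
\]
After summation, the first three terms on the right give
\[
p(1-p)|\varphi||\psi|+(1-p)\,\varphi_X^{\mathsf T}B\psi_Y-p\,\psi_X^{\mathsf T}B\varphi_Y,
\]
and we bound the two bilinear forms by the operator norm of $B$. Up to sign, the last term gives the Frobenius inner product of $\varphi$ with $B\psi^{\mathsf T}B$. Its absolute value is at most $\sigma^2\|\varphi\|\|\psi\|$. Finally, $\|\varphi\|^2\leq|\varphi|$ and $\|\psi\|^2\leq|\psi|$, because all entries lie in $[0,1]$.
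\end{proof}

For a non-empty set $S\subseteq X$, let $d_S(b)$ be the number of points of $S$ in the hyperplane $b$. Call $b$ \emph{heavy for $S$} if $d_S(b)>2p|S|$.

\begin{lemma}
\label{heavy}
There are at most $2m_0$ flags $(a,b)$ such that $a\in S$ and $b$ is heavy for $S$.
\end{lemma}
\begin{proof}
We have $\sum_b(d_S(b)-p|S|)^2=\|B^{\mathsf T}\mathbf 1_S\|^2\leq\sigma^2|S|$. If $b$ is heavy, then
\[
d_S(b)\leq 2\bigl(d_S(b)-p|S|\bigr)\leq \frac{2\bigl(d_S(b)-p|S|\bigr)^2}{p|S|}.
\]
Summing over the heavy hyperplanes gives at most $2\sigma^2/p=2m_0$.
\end{proof}

\begin{lemma}
\label{scale}
Let $\varphi$ be a weighting of mass $m\geq 2^{13}r^2m_0$. There are a real number $K\in[1,q^r)$ and weightings $\varphi^-,\varphi^+\leq\varphi$, both of mass $m/(4r)$, such that, pointwise,
\[
\varphi^-_X\leq K,\qquad \varphi^-_Y\leq \frac{2m}{K},\qquad \varphi^+_X\leq\frac Kp,\qquad \varphi^+_Y\leq\frac{2pm}{K}.
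\]
\end{lemma}
\begin{proof}
By \eqref{parameters}, the points with $\varphi_X(a)<1$ carry mass at most $2m_0$, and every other point has $1\leq\varphi_X(a)<q^r$. Hence, for some $0\leq i<r$, the set
\[
S=\{a\in X: q^i\leq\varphi_X(a)<q^{i+1}\}
\]
carries mass at least $(m-2m_0)/r$. Let $K$ be a weighted median of $\varphi_X$ on $S$. That is, $q^i\leq K<q^{i+1}$, and each of the sets
\[
S^-=\{a\in S:\varphi_X(a)\leq K\},\qquad S^+=\{a\in S:\varphi_X(a)\geq K\}
\]
carries at least half of the mass of $S$. Since the total mass is $m$,
\[
|S^-|\leq \frac{m}{q^i}\leq\frac{qm}{K}\qquad\text{and}\qquad |S^+|\leq \frac mK.
\]
Restrict $\varphi$ to the flags $(a,b)$ for which $a\in S^\pm$ and $b$ is not heavy for $S^\pm$. By Lemma~\ref{heavy}, the restriction has mass at least
\[
\frac{m-2m_0}{2r}-2m_0\geq\frac{m}{4r}.
\]
Multiply it by a constant at most $1$ to obtain a weighting $\varphi^\pm$ of mass exactly $m/(4r)$.

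By construction, $\varphi^-_X\leq K$, $\varphi^+_X\leq qK$ and $\varphi^\pm_Y\leq 2p|S^\pm|$. The four inequalities now follow from $pq\leq 1$.
\end{proof}

For each weighting as in Lemma~\ref{scale}, fix one such number $K$. We call it the \emph{scale} of $\varphi$ and denote it by $K_\varphi$.

\begin{lemma}
\label{edges}
Let $\varphi$ and $\psi$ be weightings of the same mass $m\geq 2^{13}r^2m_0$, and suppose that $1/2\leq K_\varphi/K_\psi\leq 2$. Then
\[
e(\varphi,\psi)\geq\frac{pm^2}{64r^2}.
\]
\end{lemma}
\begin{proof}
Put $\mu=m/(4r)$. We apply Lemma~\ref{mixing} to $\varphi^-$ and $\psi^+$. The squared norm of any of their marginals is at most $\mu$ times its largest entry. By Lemma~\ref{scale} and $\sigma^2=pm_0$, the three error terms satisfy
\begin{align*}
\sigma\|\varphi^-_X\|\|\psi^+_Y\|&\leq\sigma\mu\sqrt{\frac{2pmK_\varphi}{K_\psi}}\leq 2p\mu\sqrt{mm_0},\\
p\sigma\|\varphi^-_Y\|\|\psi^+_X\|&\leq p\sigma\mu\sqrt{\frac{2mK_\psi}{pK_\varphi}}\leq 2p\mu\sqrt{mm_0},\\
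\sigma^2\mu&\leq p\mu\sqrt{mm_0}.
\end{align*}
The assumption on $m$ gives $5\sqrt{mm_0}\leq m/(16r)=\mu/4$. As $p\leq 1/2$, we conclude that
\[
e(\varphi,\psi)\geq e(\varphi^-,\psi^+)\geq\frac{p\mu^2}{2}-\frac{p\mu^2}{4}=\frac{pm^2}{64r^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Let $L=\lceil r\log q\rceil$. We show that $G_T$ has the required property for every $T\geq 8L|\Phi|$. Let $U\subseteq\Phi\times[T]$ satisfy $|U|\geq 2^{16}r^2q^{1-r}|\Phi|T$, and put
\[
w=\frac{|U|}{8L},\qquad \ell=\frac{T}{2L},\qquad m=\frac w\ell=\frac{|U|}{4T}.
\]
By \eqref{parameters}, we have $m\geq 2^{14}r^2q^r\geq 2^{13}r^2m_0$. In particular $|U|\geq T$, so $w\geq|\Phi|$.

For $I\subseteq[T]$, write $U_I=U\cap(\Phi\times I)$. Going through $[T]$ from left to right, repeatedly cut off the shortest interval $I$ with $|U_I|\geq w$. Each such interval has $|U_I|<w+|\Phi|\leq 2w$, and fewer than $w$ vertices of $U$ are left at the end. We therefore obtain at least $4L$ intervals. At most $2L$ of them have length greater than $\ell$, so we can select $2L$ intervals of length at most $\ell$.

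For a selected interval $I$, the function
\[
(a,b)\mapsto\frac{|\{t\in I:(a,b,t)\in U\}|}{\ell}
\]
is a weighting of mass at least $m$. Multiply it by a constant at most $1$ to get a weighting $\varphi_I$ of mass exactly $m$. If $I$ lies to the left of $I'$, then the definition of $G_T$ gives
\[
e(U_I,U_{I'})\geq \ell^2\,e(\varphi_I,\varphi_{I'}).
\]

Group the selected intervals according to $\lfloor\log K_{\varphi_I}\rfloor$, which takes at most $L$ values. A group of $x$ intervals contains at least $x-1$ pairs, so at least $L$ pairs of intervals lie in a common group. Lemma~\ref{edges} applies to each of these pairs, and different pairs account for different edges. Thus
\[
e(U)\geq L\cdot\frac{p\,\ell^2m^2}{64r^2}=\frac{p|U|^2}{2^{12}r^2L}\geq\frac{|U|^2}{2^{14}r^3\,q\log q},
\]
where we used $p\geq 1/(2q)$ and $L\leq 2r\log q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
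Let $q$ be the least power of $2$ with $q^{r-1}\geq 2^{17}r^2k$. Since $(2^{17}r^2)^{1/(r-1)}\leq 2^{19}$ for all $r\geq 2$, we have
\[
q\leq 2^{20}k^{1/(r-1)}\qquad\text{and}\qquad \log q\leq 21\log k.
\]
For large $n$, take $T=\lfloor n/|\Phi|\rfloor$. Then $T\geq 8L|\Phi|$, and $G_T$ has $N\geq n/2$ vertices.

Consider any partition of $V(G_T)$ into $k$ classes. The classes of size at least $N/(2k)$ cover at least $N/2$ vertices, so the squares of their sizes sum to at least $N^2/(4k)$. By the choice of $q$, the bound of Theorem~\ref{local} applies to each of them. Hence
\[
D_k(G_T)\geq\frac{N^2}{2^{16}r^3\,kq\log q}\geq\frac{2^{-43}}{r^3\log k}\cdot\frac{n^2}{k^{r/(r-1)}}.
\]
Adding $n-N$ isolated vertices completes the proof.
\end{proof}

\section{Balanced Partitions}
\label{secupper}
Let $G(t)$ be the blow-up of $G$ in which every vertex is replaced by $t$ independent copies. It has the same clique number as $G$, and
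\begin{equation}
\label{blowup}
D_k(G(t))\geq t^2D_k(G).
\end{equation}
Indeed, given a $k$-partition of $G(t)$, pick one copy of each vertex uniformly at random. This yields a $k$-partition of $G$, and every edge of $G(t)$ is picked with probability $1/t^2$.

The next lemma is the familiar argument of passing to a large neighborhood, which also underlies Theorem~\ref{FHMthm}.

\begin{lemma}
\label{sparse}
Let $r\geq 2$ and $1\leq m\leq n$. Every $K_{r+1}$-free graph on $n$ vertices has a set of $m$ vertices spanning at most $(m/n)^{1/(r-1)}m^2/2$ edges.
\end{lemma}
\begin{proof}
Put $\rho=(m/n)^{1/(r-1)}$. If all degrees are at most $\rho n$, then a random set of $m$ vertices spans at most $\rho m^2/2$ edges in expectation. Otherwise some neighborhood has $n'\geq\rho n\geq m$ vertices. For $r=2$ this neighborhood is independent, and we are done. For $r\geq 3$ it is $K_r$-free and $(m/n')^{1/(r-2)}\leq\rho$, so induction on $r$ applies.
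\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $n=km$. If $r\geq 3$, choose the classes one at a time, applying Lemma~\ref{sparse} to the vertices not yet used. Together they span at most
\[
\frac{m^2}{2}\sum_{j=1}^k j^{-1/(r-1)}\leq\frac{m^2}{2}\cdot\frac{r-1}{r-2}\cdot k^{1-1/(r-1)}=\frac{C_rn^2}{k^{r/(r-1)}}
\]
edges.

If $r=2$, take independent sets of size $m$ as classes for as long as possible. Suppose that $jm$ vertices remain, with $j\geq 1$. They induce a graph of maximum degree less than $m$, which therefore has at most $jm^2/2$ edges. A random balanced $j$-partition of this graph has at most $m^2/2$ edges inside its classes in expectation.

For arbitrary $n$, apply the result to $G(k)$ and use \eqref{blowup}.
\end{proof}

For Theorem~\ref{judicious} we use the following observation. If $H$ is triangle-free with $h$ vertices and independence number $\alpha$, then
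\begin{equation}
\label{mantel}
e(H)\leq\alpha(h-\alpha).
\end{equation}
This holds because all degrees are at most $\alpha$, and every edge meets the complement of a largest independent set.

\begin{proof}[Proof of the upper bound in Theorem~\ref{judicious}]
Let $G$ be triangle-free on $n=km$ vertices. Let $s\leq m$ be the largest integer such that $G$ has $k$ disjoint independent sets of size $s$.

Suppose first that $s\geq km/(k+1)$. Extend these $k$ sets arbitrarily to a balanced partition. Each class has independence number at least $km/(k+1)\geq m/2$. By \eqref{mantel}, it spans at most
\[
\frac{km^2}{(k+1)^2}=\frac{n^2}{k(k+1)^2}
\]
edges.

Now suppose that $s<km/(k+1)=n/(k+1)$. Choose disjoint independent sets $P_1,\dots,P_k$, each of size $s$ or $s+1$, with as many as possible of size $s+1$. By the definition of $s$, at least one of them has size $s$. Let $R$ be the set of remaining vertices, and let $\alpha$ be the independence number of $G[R]$. Then $\alpha\leq s$, since otherwise an independent subset of $R$ of size $s+1$ could replace a set of size $s$. Neighborhoods are independent, so every vertex of $G$, including those outside $R$, has at most $\alpha$ neighbors in $R$.

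Add each vertex of $R$ to one of $P_1,\dots,P_k$, uniformly and independently at random, and call the resulting classes $V_1,\dots,V_k$. Using \eqref{mantel} and $k|P_i|+|R|\leq n+k$, we get
\[
\mathbb{E}\,e(V_i)\leq\frac{|P_i|\alpha}{k}+\frac{\alpha(|R|-\alpha)}{k^2}\leq\frac{\alpha(n-\alpha)}{k^2}+n\leq\frac{n^2}{k(k+1)^2}+n.
\]
The last step uses $\alpha\leq n/(k+1)\leq n/2$.

Also $\mathbb{E}|V_i|=m+O(1)$. The variance of $|V_i|$ is $O(n)$. The variance of $e(V_i)$ is $O(n^3)$, because disjoint edges lie in $V_i$ independently. By Chebyshev's inequality, there is an outcome in which all $|V_i|$ are within $O_k(\sqrt n)$ of their means and all $e(V_i)$ are within $O_k(n^{3/2})$ of theirs. Moving $O_k(\sqrt n)$ vertices makes the partition balanced and adds $O_k(n^{3/2})$ edges to each class.
\end{proof}

\section{Sharpness Examples}
\label{secsharp}

\begin{proof}[Proof of sharpness in Theorem~\ref{judicious}]
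Let $n=km$ with $m$ divisible by $k+1$. Take the complete bipartite graph whose smaller side has $km/(k+1)$ vertices. In any balanced $k$-partition, some class contains $x\geq m/(k+1)$ vertices of that side, and trivially $x\leq km/(k+1)$. This class spans
\[
x(m-x)\geq\frac{km^2}{(k+1)^2}=\frac{n^2}{k(k+1)^2}
\]
edges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{diagonal}]
The upper bound is Theorem~\ref{upper} with $k=r$, since
\[
\frac{r-1}{r-2}\cdot r^{-1/(r-1)}=1-(1+o(1))\frac{\ln r}{r}.
\]

For the lower bound, let $N=2r^2$ and $\varepsilon=(2\ln N)/r$. Obtain $G$ from $K_N$ by deleting each edge independently with probability $\varepsilon$. The probability that $G$ contains $K_{r+1}$ is at most
\[
\binom{N}{r+1}e^{-\varepsilon r(r+1)/2}\leq\frac{1}{(r+1)!}.
\]

By convexity, every $r$-partition of the vertices has at least
\[
M=r\binom{2r}{2}=\left(1-\frac1{2r}\right)\frac{N^2}{2r}
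\]
pairs inside its classes. Fix $M$ such pairs for each partition. By the Chernoff bound, at least $2\varepsilon M$ of them are deleted with probability at most $e^{-\varepsilon M/3}$. For large $r$ we have
\[
\frac{\varepsilon M}{3}\geq\frac43\left(1-\frac1{2r}\right)N\ln r\geq\frac54N\ln r,
\]
and there are only $r^N$ partitions. Hence some outcome $G$ is $K_{r+1}$-free and satisfies
\[
D_r(G)\geq(1-2\varepsilon)M=\left(1-O\left(\frac{\log r}{r}\right)\right)\frac{N^2}{2r}.
\]
Now take $G(\lfloor n/N\rfloor)$, add isolated vertices to reach $n$ vertices, and apply \eqref{blowup}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCLLP}
J.~Balogh, F.~C. Clemen, M.~Lavrov, B.~Lidick\'y, and F.~Pfender.
Making $K_{r+1}$-free graphs $r$-partite.
arXiv:1910.00028, 2019.

\bibitem{maxcuts}
J.~Balogh, F.~C. Clemen, and B.~Lidick\'y.
Max cuts in triangle-free graphs.
arXiv:2103.14179, 2021.

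\bibitem{ten}
J.~Balogh, F.~C. Clemen, and B.~Lidick\'y.
10 problems for partitions of triangle-free graphs.
\emph{European J. Combin.}, 121, 2024.

\bibitem{BIP}
A.~Bishnoi, F.~Ihringer, and V.~Pepe.
A construction for clique-free pseudorandom graphs.
\emph{Combinatorica}, 40:307--314, 2020.

\bibitem{Bradac}
D.~Brada\v{c}.
Off-diagonal Ramsey numbers.
arXiv preprint, 2026.

\bibitem{EFPS}
P.~Erd\H{o}s, R.~Faudree, J.~Pach, and J.~Spencer.
How to make a graph bipartite.
\emph{J. Combin. Theory Ser. B}, 45:86--98, 1988.

\bibitem{EFRS}
P.~Erd\H{o}s, R.~J. Faudree, C.~C. Rousseau, and R.~H. Schelp.
A local density condition for triangles.
\emph{Discrete Math.}, 127:153--161, 1994.

\bibitem{FHM}
J.~Fox, Z.~Himwich, and N.~Mani.
Making an $H$-free graph $k$-colorable.
\emph{J. Graph Theory}, 102, 2023. arXiv:2102.10220.

\bibitem{Furedi}
Z.~F\"uredi.
A proof of the stability of extremal graphs, Simonovits' stability from Szemer\'edi's regularity.
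\emph{J. Combin. Theory Ser. B}, 115:66--71, 2015.

\bibitem{Hu}
P.~Hu, B.~Lidick\'y, T.~Martins, S.~Norin, and J.~Volec.
Large multipartite subgraphs in $H$-free graphs.
In \emph{Extended Abstracts EuroComb 2021}. Birkh\"auser, 2021.

\bibitem{KRS}
D.~Kor\'andi, A.~Roberts, and A.~Scott.
Exact stability for Tur\'an's theorem.
\emph{Adv. Comb.}, Paper No.~9, 2021.

\bibitem{MV}
S.~Mattheus and J.~Verstraete.
The asymptotics of $r(4,t)$.
\emph{Ann. of Math.}, 199:919--941, 2024.

\bibitem{Sudakov}
B.~Sudakov.
Making a $K_4$-free graph bipartite.
\emph{Combinatorica}, 27:509--518, 2007.

\end{thebibliography}
\end{document}
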